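\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\GM}{\mathrm{GM}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Graded multiplicities beyond small representations]
{Graded multiplicities in the exterior algebra beyond the small
representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reeder's formula gives the graded multiplicity of a small representation of a
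simple Lie algebra in its exterior algebra. The least highest weight for which
it fails is twice the short dominant root. For this weight we prove a product
formula valid in all types; it comes from a two\nobreakdash-parameter identity
for the Macdonald kernel. In types $A$ and $C$ we extend the Joseph--Bazlov
formula to all Cartan powers of the adjoint representation. In type $D_4$ we
show that the third power admits no product formula.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\subsection{}

Let $\g$ be a complex simple Lie algebra of rank $r$, with Cartan subalgebra
$\h$, Weyl group $W$, exponents $d_1\le\dots\le d_r$ and Coxeter number
$h=d_r+1$. For the simple module $V(\lambda)$ of highest weight $\lambda$ put
\[
 \GM_\lambda(q)=\sum_{n\ge0}[\Lambda^n\g:V(\lambda)]\,q^n .
\]
Write $\theta$ for the highest root and $\theta_s$ for the short dominant root.
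In the simply laced case we call all roots short, so that $\theta_s=\theta$.
The identity $\GM_0(q)=\prod_i(1+q^{2d_i+1})$ is classical. Bazlov \cite{Ba}
proved Joseph's conjecture \cite[8.8]{J} that
\[
 \GM_\theta(q)=(1+q^{-1})\prod_{i=1}^{r-1}(1+q^{2d_i+1})\sum_{i=1}^r q^{2d_i},
\]
and found a similar expression for $\GM_{\theta_s}$.

These weights are \emph{small}: they lie in the root lattice and are not
$\ge2\theta_s$. Reeder \cite{R} conjectured that, for small $\lambda$, the
polynomial $\GM_\lambda$ is the graded multiplicity of the $W$-module
$V(\lambda)_0$ in $\Lambda\h\otimes H$, where $H$ is the space of harmonic
polynomials with doubled degrees. This is now a theorem. In type $A$ it rests
on Stembridge's first layer formula \cite{S1}, and Di Trani \cite{D1,D2} settled
the other types using the recurrences of \cite{S2}. Outside the small range,
the only closed formula for all types that we know of is the one in \cite{R}
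for $2\rho$ minus a sum of distinct simple roots.

We treat the least weight of the root lattice which is not small. Let $W'$ be
the stabilizer of $\theta_s$ in $W$, and let $d'_1,\dots,d'_r$ be the exponents
of $W'$ acting on $\h$, zeros included. We prove that, for every $\g$,
\begin{equation*}\label{eq:main}
 \GM_{2\theta_s}(q)=\frac{q^3(1-q^{2h-4})}{(1+q^2)(1-q^{2h})}
 \prod_{i=1}^r(1+q^{2d'_i+1})\,\frac{1-q^{2d_i+2}}{1-q^{2d'_i+2}} .
\tag{$*$}
\end{equation*}
In the simply laced case this becomes
\begin{equation*}\label{eq:ade}
 \GM_{2\theta}(q)=q\,\frac{1-q^{2h-4}}{1-q^4}
 \prod_{i=1}^r(1+q^{2d'_i+1})\sum_{i=1}^r q^{2d_i}.
\tag{$*'$}
\end{equation*}
At $q=1$, formula \eqref{eq:main} gives $(h-2)/h$ times the number that
Reeder's formula would predict.

One would like to have such a formula for every Cartan power $V(k\theta)$. We
obtain it in types $A$ and $C$. Put $a=1$ in type $A_r$ and $a=2$ in type
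$C_r$, and let brackets denote Gaussian binomial coefficients. Then
\begin{equation*}\label{eq:powers}
 \GM_{k\theta}(q)=q^{2k}\qbin rk_{q^{2a}}
 \prod_{i=1}^{k}(1+q^{2d_i-3})\prod_{i=1}^{r-k}(1+q^{2d_i+1})
\tag{$**$}
\end{equation*}
for $0\le k\le r$, and $\GM_{k\theta}=0$ for $k>r$. In type $A$ this is a case
of a hook formula indexed by arbitrary partitions (Theorem \ref{th:A}).

For general $\g$ the product formulae stop at $k=2$: in type $D_4$ the
polynomial $\GM_{3\theta}$ has a non-zero root off the unit circle
(Proposition \ref{p:D4}). We do not obtain a closed formula for arbitrary
$\lambda$.

\subsection{}

As in \cite{J,Ba}, we express $\GM_\lambda$ through the average of the
character $\chi_\lambda$ against the Macdonald kernel with $t=q^2$. We keep
$t$ generic and study this average as a rational function of $q$. Macdonald's
difference operators give triangular recurrences for it, of the kind used in
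\cite{Ba,S2,D1,D2}. We use them only to locate the poles. For
$\lambda=2\theta_s$, the difference between the average and the expected product
turns out to have at most three poles and at least four zeros, so it vanishes.

\begin{remark}
Two of these zeros come from the restriction theorem of Khoroshkin, Nazarov and
Vinberg \cite{KNV}, which extends Broer's theorem \cite{Br} on small modules.
Another reflects the one-dimensional representation of the double affine Hecke
algebra at $qt^h=1$, found by Cherednik \cite{C3}. Formula \eqref{eq:powers} is
more elementary: we reduce it to the first layer formula \cite{S1} in type $A$,
and to Littlewood's decomposition of $\Lambda(S^2\C^{2r})$ in type $C$.
\end{remark}

\subsection{}

Section \ref{s:prelim} collects the facts on root systems and Macdonald
polynomials that we use. Section \ref{s:zero} describes the zero weight space
of $V(2\theta_s)$ and computes the average at $q=0$. Section \ref{s:poles}
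deals with the poles, and section \ref{s:formula} proves the two-parameter
identity. The exterior algebra returns in section \ref{s:proof}.


\section{Root system and Macdonald polynomials}\label{s:prelim}

\subsection{Notation}

Let $R\supset R^+$ be the roots and the positive roots of $\g$, and $\rho$ the
half-sum of $R^+$. Let $Q$ be the root lattice and $P^\vee$ the coweight
lattice, which is dual to $Q$. We write $\kappa\le\nu$ if $\nu-\kappa$ is a sum
of positive roots, and $\height$ for the height function on $Q$. The symbols
$\eps_i$ and $\varpi_i$ are those of \cite{B}. From now on we abbreviate
\[
 \omega=\theta_s,\qquad j_\alpha=(\rho,\alpha^\vee),\qquad
 (x;q)_n=\prod_{i=0}^{n-1}(1-xq^i).
\]
Recall that $\omega$ is a shortest non-zero vector of $Q$, and the least
non-zero dominant element of $Q$. Its coroot is the highest coroot, so
$j_\omega=h-1$.

\subsection{The stabilizer of the short dominant root}

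A positive root $\alpha\ne\omega$ has $(\omega,\alpha^\vee)\in\{0,1\}$. Those
with the value $0$ are the positive roots of the parabolic subgroup $W'$. Let
$U$ be the set of those with the value $1$, and let $u=|U|$. Then
$2\height\omega=\sum_{\alpha\in R^+}(\omega,\alpha^\vee)=u+2$. Put
\[
 N(x)=\prod_{\alpha\in U}\frac{1-xt^{j_\alpha-1}}{1-xt^{j_\alpha}} .
\]

\begin{lemma}\label{l:N}
One has
\[
 \frac{1-xt^{h-2}}{1-xt^{h-1}}\,N(x)=\prod_{i=1}^r\frac{1-xt^{d'_i}}{1-xt^{d_i}},
 \qquad N(x)\,N(t^{2-h}/x)=t^{-u}.
\]
\end{lemma}

\begin{proof}
The number of positive coroots of height $j$ equals the number of exponents
$\ge j$. Hence the product defining $N(x)$, if taken over all of $R^+$,
telescopes to $\prod_i(1-x)/(1-xt^{d_i})$. Dividing by the same identity for
$W'$ gives the first formula. The map
$\alpha^\vee\mapsto-s_\omega\alpha^\vee=\omega^\vee-\alpha^\vee$ permutes the
coroots of $U$ and changes $j_\alpha$ into $h-1-j_\alpha$. This substitution
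gives the second formula.
\end{proof}

\subsection{Macdonald polynomials}

We only need weights in $Q$. For a dominant $\nu\in Q$, let $m_\nu$ be the
orbit sum and $\chi_\nu$ the character of $V(\nu)$. Let
$P_\nu\in m_\nu+\sum_{\kappa<\nu}\Q(q,t)\,m_\kappa$ be the Macdonald
polynomials \cite{M1}, orthogonal with respect to
\[
 \Delta_{q,t}=\prod_{\alpha\in R}
 \frac{(e^\alpha;q)_\infty}{(te^\alpha;q)_\infty}.
\]
(Our $t$ is $t^{-2}$ in \cite{Ba}.) Let $K$ be an algebraic closure of
$\Q(t^{1/2})$, and let $T=\Hom(P^\vee,K^\times)$. For $\nu\in Q$ define a curve
$x_\nu(q)$ in the torus $T$ by
\[
 x_\nu(q)\colon\ \xi\mapsto q^{(\nu,\xi)}t^{(\rho,\xi)} .
\]
The point $x_0$ does not depend on $q$, and its stabilizer in $W$ is trivial.
We use three known results; see \cite{C1,C2} and \cite[\S5.3]{M2}.

\smallskip\noindent
(M1) $P_\nu$ is unchanged under $(q,t)\mapsto(q^{-1},t^{-1})$.

\smallskip\noindent
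(M2) For $\varphi\in K[T]^W$, let $D_\varphi$ be the linear operator with
$D_\varphi P_\nu=\varphi(x_\nu(q))P_\nu$. Its matrix in the basis $m_\nu$ has
entries in $K[q,q^{-1}]$. (It is a symmetric polynomial in Cherednik's
operators $Y^\xi$, $\xi\in P^\vee$.)

\smallskip\noindent
(M3) Let $\ev$ be the specialization $e^\kappa\mapsto t^{\height\kappa}$. Then
\[
 \ev P_\nu=t^{-\height\nu}\prod_{\alpha\in R^+}
 \frac{(t^{j_\alpha+1};q)_{(\nu,\alpha^\vee)}}
      {(t^{j_\alpha};q)_{(\nu,\alpha^\vee)}} .
\]
\smallskip

For $\nu=2\omega$, the roots of $U$ contribute $1/(N(t)N(qt))$ to this product.
So Lemma \ref{l:N} gives
\begin{equation}\label{eq:evP}
 \ev P_{2\omega}=t^{-2}\,\frac{(t^h;q)_4}{(t^{h-1};q)_4}\,
 \frac{N(t^{1-h}/q)}{N(t)} .
\end{equation}
Since $P_\nu=\chi_\nu$ at $q=t$, we also get
\begin{equation}\label{eq:evchi}
 \ev\chi_{2\omega}=t^{-2}\,\frac{1-t^{h+3}}{1-t^{h-1}}\,\frac{N(t^{-h})}{N(t)} .
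\end{equation}

\subsection{The average}\label{ss:average}

For a $W$-invariant polynomial $f$, let $\av f$ be the coefficient of $P_0=1$
in its expansion in the $P_\nu$. By orthogonality,
\begin{equation}\label{eq:average}
 \av f=[f\Delta_{q,t}]_0\big/[\Delta_{q,t}]_0,
\end{equation}
where $[\ ]_0$ is the constant term, that is, the integral over the compact
torus. By analytic continuation \eqref{eq:average} holds for $|q|,|t|<1$.

For real $q,t\in(-1,1)$ the kernel is a non-negative function on the compact
torus. Hence the rational function $\av{\chi_\lambda}\in\Q(q,t)$ is bounded by
$\dim V(\lambda)$ on this square. It follows that $\av{\chi_\lambda}$, viewed
in $K(q)$, has no pole at $q=0$, $\pm1$ or $t$. For $\lambda\ne0$ it vanishes
at $q=t$, by the orthogonality of characters.


\section{The zero weight space of $V(2\theta_s)$}\label{s:zero}

\subsection{A permutation basis}

Let $V=V(2\omega)$, and let $E_\alpha\in\g$ be root vectors. No weight of $V$
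is longer than $2\omega$. So, under the $\mathfrak{sl}_2$ of a root $\alpha$,
the space $\bigoplus_nV_{n\alpha}$ splits into simple modules of dimensions $1$
and $3$, together with exactly one of dimension $5$ if $\alpha$ is short. Let
$v_\alpha$ span the zero weight line of that five-dimensional module. Put
$W''=W'\times\{1,s_\omega\}$; this is the stabilizer of $\{\pm\omega\}$.

\begin{lemma}\label{l:basis}
The vectors $v_\alpha$, for $\alpha$ short and positive, form a basis of $V_0$.
The vector $v_\omega$ is fixed by $W''$. Thus $V_0$ is the permutation module
on $W/W''$.
\end{lemma}

\begin{proof}
The non-zero weight spaces of $M=V(\omega)$ are lines $\C y_\alpha$, indexed by
the short roots. Realize $V$ as the submodule of $S^2M$ generated by
$y_\omega^2$. It contains every $y_\alpha^2$, and we may take
$v_\alpha=E_{-\alpha}^2(y_\alpha^2)$. Modulo $S^2(M_0)$ this is a non-zero
multiple of $y_\alpha y_{-\alpha}$. Hence the $v_\alpha$ give a basis of
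$(S^2M)_0/S^2(M_0)$.

It remains to see that $V\cap S^2(M_0)=0$. The Casimir tensor in
$\g\otimes\g$ acts on $V\subset M\otimes M$ by the non-zero scalar
$(\omega,\omega)$. On the other hand, it sends $M_0\otimes M_0$ into
$\sum_\alpha M_\alpha\otimes M_{-\alpha}$. This proves the first assertion.

The reflection $s_\omega$ acts by $(-1)^n$ on the zero weight line of a simple
$\mathfrak{sl}_2$-module of dimension $2n+1$, so it fixes $v_\omega$. If a root
$\beta$ is orthogonal to $\omega$, the standard lift of $s_\beta$ multiplies
$y_\omega$ and $E_{-\omega}$ by signs. So it fixes $v_\omega$ as well.
\end{proof}

\subsection{The average at $q=0$}

We use the following theorem from \cite{KNV}. Restriction to $\h$ is a
bijection from the $\g$-equivariant polynomial maps $\g\to V$ onto those
$W$-equivariant polynomial maps $\Phi\colon\h\to V_0$ for which
$E_\alpha^n\Phi$ is divisible by $\alpha^n$, for all $\alpha\in R$ and $n\ge1$.

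\begin{proposition}\label{p:zero}
The value of $\av{\chi_{2\omega}}$ at $q=0$ is
\[
 \frac{t^2}{1+t}\prod_{i=1}^r\frac{1-t^{d_i+1}}{1-t^{d'_i+1}} .
\]
\end{proposition}

\begin{proof}
We have $\Delta_{0,t}=\prod_\alpha(1-e^\alpha)/(1-te^\alpha)$. By
\eqref{eq:average} and Weyl's integration formula, the value in question is the
Hilbert series of the equivariant maps $\g\to V$, divided by the Hilbert series
$\prod_i(1-t^{d_i+1})^{-1}$ of the invariants.

Let $\Phi\colon\h\to V_0$ be $W$-equivariant. For a root $\alpha$, write
$\Phi=\Phi_1+\Phi_3+\Phi_5$ according to the dimensions of the
$\mathfrak{sl}_2$-modules above. The component $\Phi_3$ is odd under
$s_\alpha$, hence divisible by $\alpha$. So the conditions of the theorem say
exactly that $\alpha^2$ divides $\Phi_5$ for every short $\alpha$. By
equivariance it suffices to impose this for $\alpha=\omega$.

The module $V$ has a non-degenerate invariant bilinear form. By Lemma
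\ref{l:basis}, the map $\Phi\mapsto(\Phi,v_\omega)$ is a bijection from the
$W$-equivariant maps onto $\C[\h]^{W''}$. Distinct isotypic components are
orthogonal, so the condition on $\Phi_5$ means that $\omega^2$ divides
$(\Phi,v_\omega)$. The equivariant maps $\g\to V$ therefore correspond to
$\omega^2\,\C[\h]^{W''}$. This space has Hilbert series
$t^2(1+t)^{-1}\prod_i(1-t^{d'_i+1})^{-1}$.
\end{proof}


\section{Poles of the average}\label{s:poles}

\subsection{Resonances}

In this section all functions are regarded as elements of $K(q)$. Call a
non-zero dominant $\nu\in Q$ \emph{resonant} at $q_0\in K^\times$ if
$x_\nu(q_0)\in Wx_0$.

Given $\varphi\in K[T]^W$, put $D=D_\varphi-\varphi(x_0)$ and
$\delta_\nu=\varphi(x_\nu(q))-\varphi(x_0)$. By (M2),
\[
 Dm_\nu=\delta_\nu m_\nu+\sum_{\kappa<\nu}a_{\nu\kappa}m_\kappa,
 \qquad a_{\nu\kappa}\in K[q,q^{-1}].
\]
Write $P_\lambda=\sum_\kappa b_{\lambda\kappa}m_\kappa$. The identities
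$\av{Dm_\nu}=0$ and $DP_\lambda=\delta_\lambda P_\lambda$ read
\begin{gather}
 \delta_\nu\av{m_\nu}=-\sum_{\kappa<\nu}a_{\nu\kappa}\av{m_\kappa},
 \label{eq:rec1}\\
 (\delta_\lambda-\delta_\kappa)\,b_{\lambda\kappa}
 =\sum_{\kappa<\nu\le\lambda}b_{\lambda\nu}a_{\nu\kappa}.
 \label{eq:rec2}
\end{gather}

\begin{lemma}\label{l:res}
Let $\lambda\in Q$ be dominant, and let $q_0\in K^\times$.

$(i)$ The order of the pole of $\av{\chi_\lambda}$ at $q_0$ is at most the
largest number of terms in a chain $\nu_1<\dots<\nu_n\le\lambda$ of weights
resonant at $q_0$.

$(ii)$ If $\lambda$ is resonant at $q_0$ and no $\nu<\lambda$ is, then
$\av{\chi_\lambda}+\ev P_\lambda$ is regular at $q_0$.
\end{lemma}

\begin{proof}
The map $T\to T/W$ is \'etale at the points of the free orbit $Wx_0$, and the
curve $x_\nu(q)$ has non-zero velocity for $\nu\ne0$. Also, invariants separate
$W$-orbits. So a generic $\varphi$ has the following property for all non-zero
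dominant $\nu\le\lambda$: the function $\delta_\nu$ has a simple zero at $q_0$
if $\nu$ is resonant, and does not vanish there otherwise. Now $(i)$ follows
from \eqref{eq:rec1} by induction.

In the situation of $(ii)$, the $\av{m_\kappa}$ with $\kappa<\lambda$ are
regular at $q_0$ by \eqref{eq:rec1}. The $b_{\lambda\kappa}$ with $\kappa\ne0$
are regular by \eqref{eq:rec2} and descending induction. Modulo regular
functions we therefore have
\[
 \av{\chi_\lambda}\equiv\av{m_\lambda},\qquad
 \ev P_\lambda\equiv b_{\lambda0},\qquad
 \av{m_\lambda}+b_{\lambda0}\equiv\av{P_\lambda}=0.\qedhere
\]
\end{proof}

For $\nu\ne0$ put $s(\nu)=2(\rho,\nu)/(\nu,\nu)$. In particular
$s(\omega)=h-1$.

\begin{lemma}\label{l:where}
Let $q_0\ne\pm1$. If $\nu<2\omega$ is resonant at $q_0$, then $s(\nu)$ is an
integer, $q_0=t^{-s(\nu)}$, and $\rho-s(\nu)\nu\in W\rho$. If $2\omega$ is
resonant at $q_0$, then $q_0^2=t^{1-h}$.
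\end{lemma}

\begin{proof}
Resonance of $\nu$ means that $q_0^{(\nu,\xi)}=t^{(w\rho-\rho,\xi)}$ for some
$w\in W$ and all $\xi\in P^\vee$. A dominant $\nu<2\omega$ is shorter than
$2\omega$, hence primitive in $Q$. So $(\nu,\xi)=1$ for some $\xi$. It follows
that $q_0=t^{-s}$ for an integer $s\ne0$, and that $w\rho=\rho-s\nu$. Comparing
lengths gives $s=s(\nu)$. Finally, $2\omega$ is resonant at $q_0$ exactly when
$\omega$ is resonant at $q_0^2$.
\end{proof}

\subsection{The weights below $2\theta_s$}\label{ss:table}

The following table, read off from the plates in \cite{B}, lists the dominant
$\nu$ with $\omega<\nu<2\omega$. We put
$\gamma=2\eps_1+\eps_2+\eps_3$ and $\eta=\eps_1+\eps_2+\eps_3+\eps_4$. The last
column defines a multiset $\Sigma$. Its first entry is $s(\omega)$, and the
others are the values of $s$ on the listed weights other than $\gamma$. Weights
in braces have the same value of $s$. The entry $(2r-1)/3$ is omitted when it
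is not an integer.
\[
\begin{array}{l|l|l|l}
 R & W' & \omega<\nu<2\omega & \Sigma\\ \hline
 A_1 & 1 & \text{none} & 1\\
 A_{r\ge2} & A_{r-2} & \varpi_2+\varpi_{r-1}\ (r\ge3), &
   r,\ r-1,\ \frac{2r-1}3\\
  & & \{2\varpi_1+\varpi_{r-1},\ \varpi_2+2\varpi_r\} & \\
 B_{r\ge2} & B_{r-1} & \eps_1+\eps_2 & 2r-1,\ 2r-2\\
 C_3 & A_1^2 & 2\eps_1,\ \gamma & 5,\ 3,\ 3\\
 C_{r\ge4} & A_1C_{r-2} & 2\eps_1,\ \eta,\ \gamma & 2r-1,\ r,\ 2r-3\\
 D_4 & A_1^3 & \{2\varpi_1,2\varpi_3,2\varpi_4\},\ \gamma & 5,\ 3,\ 3\\
 D_{r\ge5} & A_1D_{r-2} & 2\eps_1,\ \eta,\ \gamma & 2r-3,\ r-1,\ 2r-5\\
 E_6 & A_5 & \varpi_1+\varpi_6,\ \varpi_4 & 11,\ 8,\ 7\\
 E_7 & D_6 & \varpi_6,\ \varpi_3 & 17,\ 13,\ 11\\
 E_8 & E_7 & \varpi_1,\ \varpi_7 & 29,\ 23,\ 19\\
 F_4 & B_3 & \varpi_1,\ \varpi_3 & 11,\ 8,\ 7\\
 G_2 & A_1 & \varpi_2 & 5,\ 3
\end{array}
\]
Three rows carry one further entry: $s(\gamma)=3$ in $C_3$ and $D_4$, and
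$r-1=1=s(2\omega)$ in $A_2$. We note the following properties.

\smallskip\noindent
$(a)$ $\Sigma$ has at most three elements.

\noindent
$(b)$ The multiset difference $\{d_i\}\setminus\{d'_i\}$ is contained in
$\Sigma$.

\noindent
$(c)$ The number $(h-1)/2$ belongs to $\Sigma\cup\{h-2\}$ only in type $A_2$.
\smallskip

Call $q_0$ \emph{special} if $q_0^2=t^{1-h}$, with the exception of
$q_0=t^{-1}$ in type $A_2$.

\begin{proposition}\label{p:poles}
The function $\av{\chi_{2\omega}}\prod_{s\in\Sigma}(1-qt^s)$ is regular at
every non-special point of $K^\times$. At a special point,
$\av{\chi_{2\omega}}+\ev P_{2\omega}$ is regular.
\end{proposition}

\begin{proof}
The points $\pm1$ were dealt with in \ref{ss:average}, so let $q_0\ne\pm1$.

In type $C_r$ we have $s(\gamma)=(4r-3)/3$, and the first coordinate of
$\rho-s(\gamma)\gamma$ is $-(5r-6)/3$. In type $D_r$ these numbers are
$(4r-7)/3$ and $-(5r-11)/3$. Except in $C_3$ and $D_4$, this coordinate exceeds
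all coordinates of $\rho$ in absolute value. By Lemma \ref{l:where}, $\gamma$
is then not resonant.

Weights in the same braces are incomparable, so a chain contains at most one of
them. Hence, at a non-special $q_0$, a chain of resonant weights $\le2\omega$
has at most as many terms as there are $s\in\Sigma$ with $q_0=t^{-s}$. Lemma
\ref{l:res}$(i)$ gives the first assertion.

At a special point $2\omega$ is resonant, because
$\rho-(h-1)\omega=s_\omega\rho$. No smaller weight is resonant there, by Lemma
\ref{l:where} and $(c)$. So Lemma \ref{l:res}$(ii)$ applies.
\end{proof}

\subsection{The point $q=t^{-h}$}

\begin{lemma}\label{l:h}
For every dominant $\lambda\in Q$, the function $\av{\chi_\lambda}$ is regular
at $q=t^{-h}$, and its value there is $\ev\chi_\lambda$.
\end{lemma}

\begin{proof}
Since $0<j_\alpha<h$ for $\alpha\in R^+$, the point $\rho$ is interior to an
alcove of the affine reflection group $W\ltimes hQ$. Its stabilizer in this
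group is trivial. So the weights $\rho-h\nu$, $\nu\in Q$, lie in distinct
$W$-orbits, and so do the points $x_\nu(t^{-h})$.

Choose $\varphi$ separating these points for the dominant $\nu\le\lambda$. By
\eqref{eq:rec2}, the corresponding $P_\nu$ are regular at $t^{-h}$. By
unitriangularity, so are the coefficients of $\chi_\lambda$ in the basis
$P_\nu$. Apply $\ev$ to this expansion. If $\nu\ne0$, then $\nu\ge\omega$ and
$(\nu,\omega^\vee)\ge2$, so the numerator in (M3) contains $1-qt^h$. No factor
$1-q^it^{j_\alpha}$ of the denominator vanishes at $q=t^{-h}$. Thus only the
term $\nu=0$ survives.
\end{proof}


\section{The two-parameter formula}\label{s:formula}

\begin{theorem}\label{th:qt}
For every reduced irreducible root system,
\[
 \av{\chi_{2\theta_s}}=\frac{t^2}{1+t}\cdot
 \frac{(1-qt^{-1})(1-q^2t^{h-3})}{(1-q)(1-q^2t^{h-1})}
 \prod_{i=1}^r\frac{(1-t^{d_i+1})(1-qt^{d'_i})}{(1-t^{d'_i+1})(1-qt^{d_i})} .
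\]
\end{theorem}

\begin{proof}
Denote the right-hand side by $F$, and put
$G=\av{\chi_{2\omega}}-F\in K(q)$. By Lemma \ref{l:N},
\begin{equation}\label{eq:F}
 F=\frac{t^2(1-t^h)}{(1+t)(1-t^{h-1})}\cdot
 \frac{(1-qt^{-1})(1-qt^{h-2})(1-q^2t^{h-3})}{(1-q)(1-qt^{h-1})(1-q^2t^{h-1})}
 \cdot\frac{N(q)}{N(t)} .
\end{equation}

\emph{Poles.} At least one $d'_i$ is zero, so $F$ is regular at $q=1$. By
\ref{ss:table}$(b)$, the function $F\prod_{s\in\Sigma}(1-qt^s)$ is regular at
all non-special points of $K^\times$. (In type $A_2$ the pole of $F$ at
$t^{-1}$ is double, and $1$ occurs twice in $\Sigma$.)

Now let $q$ be special, so that $t^{h-1}=q^{-2}$. By Lemma \ref{l:N} and
\ref{ss:table}$(b)$,$(c)$, the function $N$ is regular at $q$. Substituting
$t^{h-1}=q^{-2}$ in \eqref{eq:evP}, we find that
$(1-q^2t^{h-1})\ev P_{2\omega}$ takes the value
\[
 t^{-2}\,\frac{1-t^h}{1-t^{h-1}}\cdot
 \frac{(1-t)(1-tq^{-1})(1-tq)}{(1-q^{-1})(1-q)}\cdot\frac{N(q)}{N(t)} .
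\]
By \eqref{eq:F}, $(1-q^2t^{h-1})F$ takes the opposite value, because
\[
 \frac{t^2}{1+t}(1-qt^{-1})(1-q^{-1}t^{-1})(1-t^{-2})
 =-t^{-2}(1-t)(1-tq^{-1})(1-tq).
\]
Hence $F+\ev P_{2\omega}$ is regular at the special points. Together with
Proposition \ref{p:poles} and \ref{ss:table}$(a)$, this shows that $G$ has at
most three poles in $K^\times$, counted with multiplicity.

\emph{Zeros.} By Proposition \ref{p:zero}, $G$ vanishes at $q=0$. The function
$F$ is visibly unchanged under $(q,t)\mapsto(q^{-1},t^{-1})$, and so is
$\av{\chi_{2\omega}}$ by (M1). Hence $G$ vanishes at $q=\infty$. Both $F$ and
$\av{\chi_{2\omega}}$ vanish at $q=t$. Finally, at $q=t^{-h}$ formula
\eqref{eq:F} gives
\[
 \frac{t^2(1-t^h)}{(1+t)(1-t^{h-1})}\cdot
 \frac{(1+t^{-1})(1-t^{-h-3})}{1-t^{-h}}\cdot\frac{N(t^{-h})}{N(t)},
\]
which equals \eqref{eq:evchi}. By Lemma \ref{l:h}, $G$ vanishes there too.

So $G$ has at least four zeros and at most three poles on the projective line
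over $K$. Therefore $G=0$.
\end{proof}


\section{Proof of the graded multiplicity formulae}\label{s:proof}

\subsection{Graded multiplicity of $V(2\theta_s)$}

The graded character of $\Lambda\g$ is
$(1+q)^r\prod_{\alpha\in R}(1+qe^\alpha)$. Weyl's character formula gives
\begin{equation}\label{eq:GMct}
 \GM_\lambda(q)=(1+q)^r\Bigl[e^\lambda\prod_{\alpha\in R^+}(1-e^\alpha)
 \prod_{\alpha\in R}(1+qe^\alpha)\Bigr]_0 .
\end{equation}
Symmetrize over $W$ and note that
$\Delta_{q,q^2}=\prod_{\alpha\in R}(1-e^\alpha)(1-qe^\alpha)$. This yields the
relation used in \cite{J,Ba}:
\[
 \GM_\lambda(-q)=\GM_0(-q)\,\av{\chi_\lambda}\big|_{t=q^2},\qquad
 \GM_0(-q)=\prod_{i=1}^r(1-q^{2d_i+1}).
\]
Put $t=q^2$ in Theorem \ref{th:qt}. The factors $1-qt^{d_i}$ cancel against
$\GM_0(-q)$, and $(1-qt^{-1})/(1-q)$ becomes $-q^{-1}$. Changing the sign of
$q$, we obtain \eqref{eq:main}.

In the simply laced case the fake degree of the permutation action on the roots
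is
\[
 \prod_{i=1}^r\frac{1-t^{d_i+1}}{1-t^{d'_i+1}}
 =\frac{1-t^h}{1-t}\sum_{i=1}^rt^{d_i-1},
\]
see \cite{RY}. This turns \eqref{eq:main} into \eqref{eq:ade}. \qed

\subsection{Type $A$}

For a cell $(i,j)$ of a partition, in row $i$ and column $j$, let $h_{ij}$ be
its hook length.

\begin{theorem}\label{th:A}
Let $\g=\mathfrak{sl}_{r+1}$, let $\nu$ be a partition of $k$ with at most $r$
parts, and let $\lambda=(\nu_1,\dots,\nu_r,-k)$. If $k>r$, then
$\GM_\lambda=0$. Otherwise
\[
 \GM_\lambda(q)=\prod_{i=1}^{r-k}(1+q^{2i+1})\prod_{i=r-k+1}^{r}(1-q^{2i})
 \prod_{(i,j)\in\nu}\frac{q^{2i}+q^{2j-1}}{1-q^{2h_{ij}}} .
\]
\end{theorem}

These weights are not small once $\nu_1\ge2$. The case $\nu=(k)$ is
\eqref{eq:powers} for type $A$.

\begin{proof}
Put $t=q^2$, and write \eqref{eq:GMct} for $\GM_\lambda(-q)$ in the variables
$x_i=e^{\eps_i}$. Let $e_r=x_1\cdots x_r$, and define symmetric functions $g_n$
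of $x_1,\dots,x_r$ by
\[
 \sum_ng_ny^n=\prod_{i=1}^r(1+q^{-1}x_iy)(1+x_iy)(1+qx_iy).
\]
The factors of \eqref{eq:GMct} that involve $x_{r+1}$ multiply to
\[
 (-q)^r\,x_{r+1}^{r-k}\,e_r^{-1}\sum_ng_n\,(-x_{r+1})^{-n}.
\]
The constant term in $x_{r+1}$ vanishes for $k>r$, and is
$(-1)^kq^rg_{r-k}/e_r$ otherwise. Symmetrizing in $x_1,\dots,x_r$ and using the
formula for $\GM_0$ in type $A_{r-1}$, we get
\[
 \GM_\lambda(-q)=(-1)^kq^r\,(q;t)_r\,\av{s_\nu\,g_{r-k}/e_r}.
\]
Here $s_\nu$ is the Schur function, and the average is that of $A_{r-1}$.

If $f$ is a symmetric function of degree $r$, then $\av{f/e_r}$ is the
coefficient of the Macdonald function $P_{(1^r)}=e_r$ in $f$. Computing it with
the scalar product of \cite[VI.2]{M3}, we find
$\av{f/e_r}=\psi(f)/\psi(e_r)$, where $\psi$ is the ring homomorphism given on
power sums by
\[
 \psi(p_n)=(-1)^{n-1}(1-q^n)/(1-t^n).
\]
This is the first layer formula of \cite{S1}. Passing from the elementary
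function $e_n$ to $g_n$ multiplies each $p_m$ by $q^{-m}+1+q^m$. Hence, by
\cite[I.2, Ex.~5 and I.3, Ex.~3]{M3},
\[
 \psi(e_r)=\frac{(q;t)_r}{(t;t)_r},\quad
 \psi(g_n)=q^{-n}\frac{(q^3;t)_n}{(t;t)_n},\quad
 \psi(s_\nu)=\prod_{(i,j)\in\nu}\frac{t^{j-1}-qt^{i-1}}{1-t^{h_{ij}}} .
\]
Therefore
\[
 \GM_\lambda(-q)=(-q)^k\,(q^3;t)_{r-k}\,\frac{(t;t)_r}{(t;t)_{r-k}}\,\psi(s_\nu),
\]
which is the assertion.
\end{proof}

\subsection{Type $C$}

Let $E=\C^{2r}$, so that $\g=S^2E$ and $V(k\theta)=S^{2k}E$. By Littlewood's
formula \cite[I.5, Ex.~9]{M3}, $\Lambda^n\g$ is the sum of the Schur modules
$S_{\kappa(\sigma)}E$ over the partitions $\sigma$ of $n$ into distinct parts
$\le2r$. In Frobenius notation,
\[
 \kappa(\sigma)=(\sigma_1,\sigma_2,\ldots\mid\sigma_1-1,\sigma_2-1,\ldots).
\]
A non-zero Schur module of $E$ contains one symplectic invariant if all its
columns are even, and none otherwise. By Pieri's rule,
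$S_\kappa E\otimes S^{2k}E$ thus contains one invariant if $\kappa$ has exactly
$2k$ odd columns, and none otherwise.

The number of odd columns of $\kappa$ is $\sum_{(i,j)\in\kappa}(-1)^{i-1}$. The
$i$th diagonal hook of $\kappa(\sigma)$ contributes
$2(-1)^{i-1}\lceil\sigma_i/2\rceil$ to this sum. So $G_r(k)=\GM_{k\theta}(q)$
is the sum of $q^{|\sigma|}$ over those $\sigma$ for which
$\sum_i(-1)^{i-1}\lceil\sigma_i/2\rceil=k$. Sorting $\sigma$ by which of $2r$
and $2r-1$ it contains, we get
\[
 G_r(k)=(1+q^{4r-1})\,G_{r-1}(k)+q^{2r-1}(1+q)\,G_{r-1}(r-k)
\]
for all integers $k$, with $G_0(k)=\delta_{k,0}$. In particular $G_r(k)=0$
unless $0\le k\le r$.

Put $\Pi_m=\prod_{i=1}^m(1+q^{4i-1})$ and $\Pi_{-1}=(1+q^{-1})^{-1}$, and take
Gaussian coefficients in base $q^4$. The right-hand side of \eqref{eq:powers}
is $q^{2k-1}(1+q)\qbin rk\Pi_{k-1}\Pi_{r-k}$. Insert it in the recurrence and
cancel $q^{2k-1}(1+q)\Pi_{k-1}\Pi_{r-k-1}$. What is left to check is
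\[
 (1+q^{4(r-k)-1})\qbin rk
 =(1+q^{4r-1})\qbin{r-1}k+q^{4(r-k)-1}(1+q)\qbin{r-1}{k-1}.
\]
The even and odd parts of this identity are the two $q$-Pascal rules. This
completes the proof of \eqref{eq:powers}. \qed

\subsection{The third Cartan power in type $D_4$}

Put $z=q-1+q^{-1}$ and
\[
 \phi(x)=(1-x)(1+qx)(1+q^{-1}x)=1+zx-zx^2-x^3 .
\]
Then \eqref{eq:GMct} can be written, for every $\g$, as
\begin{equation}\label{eq:top}
 \GM_{2\rho-\beta}(q)=q^{|R^+|}(1+q)^r
 \Bigl[e^{-\beta}\prod_{\alpha\in R^+}\phi(e^\alpha)\Bigr]_0 .
\end{equation}

\begin{proposition}\label{p:D4}
In type $D_4$,
\[
 \GM_{3\theta}(q)=q^{12}(1+q)^4\,(z^7+4z^6+2z^5-2z^4+6z^3-z^2-z).
\]
This polynomial has a non-zero root off the unit circle. In particular, it is
not a monomial times a ratio of products of factors $1\pm q^n$.
\end{proposition}

\begin{proof}
Let $c$ and $a_1,a_2,a_3$ be the exponentials of the central and the outer
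simple roots, and let $A=a_1a_2a_3$. The positive roots give the three $a_i$,
the eight monomials $c\prod_{i\in I}a_i$ with $I\subset\{1,2,3\}$, and $c^2A$.
In \eqref{eq:top} we need the coefficient of $e^{2\rho-3\theta}=c^4A^3$.
Expanding $\phi(c^2A)$ shows that it equals $B_2+zB_1-zB_0$, where $B_m$ is the
coefficient of $c^{2m}A^{m+1}$ in the product over the other eleven roots.

The coefficient of $c^{2m}$ in the product over the eight middle roots is an
elementary symmetric function of $24$ quantities. Their $n$th power sum is
$\pi_n\prod_i(1+a_i^n)$, where $\pi_n=q^n+q^{-n}+(-1)^n$. Explicitly,
\[
 \pi_1=z,\quad\pi_2=z^2+2z,\quad\pi_3=z^3+3z^2-3,\quad\pi_4=\pi_2(\pi_2-2).
\]
Expand in power sums. A partition $\sigma$ of $2m$ then contributes
$\prod_j\pi_{\sigma_j}$ times the cube of the coefficient of $x^{m+1}$ in
$\phi(x)\prod_j(1+x^{\sigma_j})$. This gives $B_0=z^3$ and
\begin{align*}
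 B_1&=\tfrac12\bigl(\pi_1^2(1+z)^3-\pi_2(1-z)^3\bigr)=z^5+z^4+3z^2-z,\\
 B_2&=\tfrac1{24}\bigl(\pi_1^4(3+2z)^3-6\pi_1^2\pi_2+3\pi_2^2(2z-1)^3
       -8\pi_1\pi_3z^3+6\pi_4\bigr)\\
    &=z^7+3z^6+z^5-z^4+3z^3-z .
\end{align*}
The formula follows. The consecutive coefficients $2,-2,6$ violate Newton's
inequalities, so the polynomial in $z$ has a non-real root. Since $z$ is real
whenever $|q|=1$, the last assertion follows.
\end{proof}

\begin{remark}
Formula \eqref{eq:top} also carries our results to further weights. Let $J$ be
a set of simple roots, with positive roots $R_J^+$ and half-sum $\rho_J$. Let
$\GM^J$ denote graded multiplicities for the corresponding semisimple algebra.
If $\beta$ is a sum of roots from $J$, only $R_J^+$ contributes to
\eqref{eq:top}. Hence, whenever $2\rho-\beta$ is dominant,
\[
 \GM_{2\rho-\beta}(q)=q^{|R^+|-|R_J^+|}(1+q)^{r-|J|}\,\GM^J_{2\rho_J-\beta}(q).
\]
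(For this factorization in type $A$, compare \cite{KTW}.) So
$\GM_{2\rho-\beta}$ is known as soon as the part of $2\rho_J-\beta$ on each
component of $J$ is small, or is one of the weights treated above.
\end{remark}


\end{document}
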